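\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\new}{{\rm new}}

\begin{document}
\begin{center}
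{\LARGE\sffamily Nested Bethe ansatz for open spin chains\\[1ex]
with arbitrary highest weight boundaries}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct Bethe eigenvectors for open spin chains based on
${\cal Y}(gl(m|n))$ or $\wh\cU_q(gl(m|n))$, the case $n=0$ included, when each
end of the chain carries an arbitrary highest weight representation of a
reflection algebra. The matrix $K^+(u)$ may be diagonal with blocks of any size,
triangular, or operator valued. In the diagonal case the vectors reduce to those
of Belliard and Ragoucy. This proves their conjecture that the trace formula
holds for every couple of diagonal boundary matrices. When dual highest weight
vectors exist, we show that the norm is a Gaudin determinant. For generic chains
of vector representations with diagonal boundaries, we prove that the Bethe
vectors are complete.
\end{abstract}
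\begin{center}MSC: 81R50, 17B37, 82B23\end{center}

\section{Introduction}

Since the work of Cherednik \cite{Ch} and Sklyanin \cite{S}, an integrable open
spin chain is described by two objects. One is a solution $D(u)$ of the
reflection equation, built from the sites and from a boundary matrix $K^-(u)$.
The other is a solution $K^+(u)$ of the dual equation. One looks for the
eigenvectors of $t(u)=\tr K^+(u)D(u)$. For $gl(m|n)$ and its deformation, the
usual tool is the nested Bethe ansatz (NBA) \cite{KR}, which starts from a
pseudo-vacuum. Even when a pseudo-vacuum exists, what is known depends on the
form of $K^+(u)$. Three cases occur.

$(i)$ $K^+(u)$ is diagonal, with blocks of sizes $a_+$ and $m+n-a_+$.
Eigenvalues and Bethe equations come from the analytical Bethe ansatz, see e.g.\
\cite{ACDFR}, and for vector representations from the nested calculations of
\cite{DVGR,GM}. In \cite{DVGR} the cancellation of the unwanted terms is stated
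without details. Belliard and Ragoucy \cite{BR} built the Bethe vectors for
arbitrary representations on the sites and wrote them as a supertrace. They
proved that these are eigenvectors for $a_+=0,1$, and conjectured it for all
$a_+$ \cite[remark 7.1]{BR}.

$(ii)$ $K^+(u)$ is triangular, so that $t(u)$ contains annihilation operators.
Eigenvectors were found for $gl(2)$ and its deformation in \cite{BCR,PL}.

$(iii)$ $K^+(u)$ is operator valued, as for a boundary impurity. Nepomechie
\cite{N} solved a chain with the projected matrices of \cite{FS}, using a
factorization special to them. He left open the NBA over the other natural
pseudo-vacuum, for which $t(u)$ contains both creation and annihilation
operators \cite[section 3.5]{N}.

We treat the three cases together. Our main result, theorem \ref{th:main},
gives eigenvectors, eigenvalues and Bethe equations under the only assumption
that \textbf{each boundary has a highest weight vector}. The Bethe roots are
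subject to non-degeneracy conditions of the usual kind. The conjecture of
\cite{BR} is a particular case (corollary \ref{cor:BR}). We then compute the
norm of the vectors (theorem \ref{th:norm}). Formulas of this type are known
for closed chains \cite{K,TV,HLPRS} and for the open XXZ chain \cite{KKMNST}.
Finally we prove a generic completeness statement (theorem \ref{th:comp}).

Our vector is a sum over the ways of sharing the Bethe roots between the two
ends, as in the two-site model of Izergin and Korepin \cite{IK} and in
\cite{BCR}. We do not compute the unwanted terms of $t(u)$. Instead we insert an
extra site $z$ between the two ends, and show that the vector does not depend on
the end to which this site is attached. It is then an eigenvector of the residue
of $t(u)$ at $u=z$, which is a scattering operator of Yang's type
\cite{Y,S,V}. Since $z$ is arbitrary, this forces all unwanted terms to vanish.

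Section \ref{sec:not} fixes the notations. Section \ref{sec:alg} contains the
commutation relations and the reduction of the rank, and section \ref{sec:hw}
the facts on representations that we need. The NBA is carried out in section
\ref{sec:nba}. Section \ref{sec:bv} deals with examples, norms and completeness.
Identities between functions are gathered in the appendix.

\section{Notations\label{sec:not}}

\subsection{Spectral parameters}
Let $N=m+n\geq2$ and $V=\CC^N$, with basis $e_1,\dots,e_N$. Put $[i]=0$ for
$i\leq m$, $[i]=1$ for $i>m$, and $s_i=(-1)^{[i]}$. Spectral parameters are
additive. For $\wh\cU_q(gl(m|n))$ we write $\sh u=\sinh u$, and $q=e^\eta$ is
not a root of unity. For ${\cal Y}(gl(m|n))$ we write $\sh u=u$, take
$\eta\neq0$, and read every exponential, $q$ included, as $1$. The variable of
\cite{BR} is $e^u$ in the first case, and $\hbar=-\eta$ in the second. We set
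\begin{gather*}
h_k=s_k\eta,\qquad \theta_k=h_1+\dots+h_k,\qquad \theta_0=0,\qquad
\bar u=-u-\eta,\qquad \gamma_\pm(u)=e^{\pm u}\,\frac{\sh\eta}{\sh u},\\
\fa(u)=\frac{\sh(u+\eta)}{\sh u},\qquad \chi(u)=\fa(u)\fa(-u),\qquad
\ff(u,v)=\frac{\fa(v-u)}{\fa(u+v)}=\fa(v-u)\,\fa(\bar v-u).
\end{gather*}

\subsection{$R$-matrices}
We multiply the $R$-matrix of \cite{BR} by the graded permutation and normalize
it as
\begin{equation}
\begin{aligned}
R(u)\,e_i\otimes e_j&=(-1)^{[i][j]}e_j\otimes e_i+\gamma_\pm(u)\,e_i\otimes e_j
\qquad(+\mbox{ if }i<j,\ -\mbox{ if }i>j),\\
R(u)\,e_i\otimes e_i&=s_i\,\frac{\sh(u+h_i)}{\sh u}\,e_i\otimes e_i .
\end{aligned}
\end{equation}
Thus $R(u)=\sigma+\gamma_-(u)$, where $\sigma$ is a constant symmetric matrix
with $\sigma^2=1+(q-q^{-1})\sigma$. The residue of $R(u)$ at $0$ is the scalar
$\sh\eta$, and
\begin{equation}\label{YBE}
R(u)R(-u)=\chi(u),\qquad
R_{12}(u)R_{23}(u+v)R_{12}(v)=R_{23}(v)R_{12}(u+v)R_{23}(u).
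\end{equation}
In this form all operators are even and act on adjacent tensor factors. Hence
the grading produces no other sign, and we use ordinary tensor products and
traces.

\section{Algebraic structures\label{sec:alg}}

\subsection{Reflection algebras and transfer matrices}
\begin{definition}
A right boundary is a vector space $H$ with an operator $D(u)$ on $V\otimes H$
such that, on $V\otimes V\otimes H$,
\begin{equation}\label{RE}
R(u-v)\,D(u)\,R(u+v)\,D(v)=D(v)\,R(u+v)\,D(u)\,R(u-v).
\end{equation}
A left boundary is defined in the same way, with $H\otimes V$ and
$H\otimes V\otimes V$.
\end{definition}
The entries of $D(u)$ are written $d_{ij}(u)$. We assume that $D(u)$ is
meromorphic, with poles in a fixed discrete set, and sends each vector into a
finite dimensional space independent of $u$. A boundary may contain any number
of sites of the chain.

Reversing the order of the tensor factors in $R$ amounts to
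$(u,\eta)\to(-u,-\eta)$. So every formula for right boundaries has a
\emph{mirror image} for left boundaries, in which $\gamma_+$ and $\gamma_-$ are
exchanged and $q$ is inverted, while $\fa$, $\ff$ and $\chi$ are unchanged.

Let $(H^+,D^+)$ be a left boundary and $(H^-,D^-)$ a right boundary. We define
$K^+(u)$ on $H^+\otimes V$, and the transfer matrix on $H^+\otimes H^-$, by
\begin{equation}\label{def:t}
\tr_0\big(K^+_0(u)R_{01}(2u)\big)=D^+_1(u),\qquad
t(u)=\tr_V K^+(u)D^-(u).
\end{equation}
The first relation is Sklyanin's correspondence between the reflection equation
and its dual \cite{S,V}, with the signs of the supertrace absorbed in $K^+$. It
determines $K^+$. Indeed, the off-diagonal entries of $K^+$ and $D^+$ agree up
to sign, and the diagonal ones are related by a matrix of determinant
$\pm\sh(2u+\theta_N)/\sh 2u$.

A \emph{vector site} $V(z)$ can be attached to either boundary. By (\ref{YBE}),
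$V(z)\otimes H^-$ and $H^+\otimes V(z)$ are boundaries, with operators
$R(u+z)D^-(u)R(u-z)$ and $R(u-z)D^+(u)R(u+z)$ respectively. The matrix
$R(z-z')$ is a morphism of boundaries that exchanges two adjacent sites
$V(z)\otimes V(z')$. The next fact goes back to \cite{S}.

\begin{lemma}\label{lem:t}
The couples $(H^+,V(z)\otimes H^-)$ and $(H^+\otimes V(z),H^-)$ have the same
transfer matrix. For generic $z$, its residues at $u=z$ and $u=-z$ are
$\sh\eta\,D^+(z)D^-(z)$ and $\sh\eta\,D^-(-z)D^+(-z)$.
\end{lemma}
\prf The expression $\tr_0K^+_0(u)R_{01}(u+z)Y_1R_{01}(u-z)$ is linear in the
entries of $Y$. So it equals $\tr_V \wt K(u)Y$ for a unique operator $\wt K(u)$
on $(H^+\otimes V)\otimes V$. Take $Y=R(2u)$ and use (\ref{YBE}): the result is
$R(u-z)D^+(u)R(u+z)$. Hence $\wt K$ is the matrix $K^+$ of $H^+\otimes V(z)$.
Now take $Y=D^-(u)$. The residues follow from (\ref{def:t}).\finprf

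\subsection{Commutation relations}
We assume $s_1=1$ until the end of section \ref{sec:emb}. Write
$V=\CC e_1\oplus V'$, let $R'$ be the restriction of $R$ to $V'\otimes V'$, and
put $S(u)=R'(u)/\fa(u)$. For a right boundary we set
\[
D=\begin{pmatrix}A&B\\ C&E\end{pmatrix},\quad
\psi(u)=\frac{\gamma_-(2u)}{\fa(2u)},\quad \wh E=E-\psi A,\quad
\wt A(u)=\frac{A(u)}{\fa(2u)},\quad \wt E=q^{-1}\wh E .
\]
Thus $B$ maps $V'\otimes H$ to $H$. When several copies of $V'$ are present,
$B$, $C$ and $E$ involve the copy next to $H$. Order the summands of $V\otimes V$
as $e_1\otimes e_1$, $e_1\otimes V'$, $V'\otimes e_1$, $V'\otimes V'$. Then
$\DD(u,v)=D(u)R(u+v)D(v)$ has the blocks
\begin{equation}\label{blocks}
\begin{pmatrix}
\fa AA+\gamma_+BC&\fa AB+\gamma_+BE&BA&BB\\
\fa CA+\gamma_+EC&\fa CB+\gamma_+EE&EA&EB\\
AC&AE&\gamma_-AA+BR'C&\gamma_-AB+BR'E\\
CC&CE&\gamma_-CA+ER'C&\gamma_-CB+ER'E
\end{pmatrix}.
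\end{equation}
Here the first operator is taken at $u$, the last at $v$, and
$\fa,\gamma_\pm,R'$ at $u+v$. Equation (\ref{RE}) reads
$R(u-v)\DD(u,v)=\DD(v,u)R(u-v)$. Put
\[
U(u,v)=\gamma_+(u-v)\wt A(v)-\gamma_+(u-\bar v)\wt E(v).
\]
The blocks $(1,4)$, $(1,3)$, $(3,4)$ and $(3,2)$ give (see the appendix)
\begin{align}
B(u)B(v)&=B(v)B(u)\,S(u-v),\label{BB}\\
A(u)B(v)&=\ff(u,v)B(v)A(u)+B(u)\,U(u,v),\label{AB}\\
\wh E(u)B(v)&=B(v)R'(u-\bar v)\wh E(u)R'(u-v)\nonumber\\
&\quad+qB(u)R'(u-\bar u)\big(\gamma_-(u-\bar v)\wt A(v)-\gamma_-(u-v)\wt E(v)\big),
\label{EB}\\
\fa(u+v)C(u)B(v)&=B(v)R'(u+v)C(u)+\gamma_-(u+v)A(v)A(u)-\gamma_+(u+v)E(u)E(v)
\nonumber\\
&\quad+\gamma_+(u-v)A(v)E(u)-\gamma_-(u-v)A(u)E(v).\label{CB}
\end{align}
The first terms on the right of (\ref{AB}) and (\ref{EB}) are called
\emph{wanted}.

\subsection{Reduction of the rank\label{sec:emb}}
For a function $\alpha(u)$, the \emph{vacuum sector} $H^0$ is the set of
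$x\in H$ with $C(u)x=0$ and $A(u)x=\alpha(u)x$ for all $u$. The following lemma
is a form of \cite[theorem 3.1]{BR}.

\begin{lemma}\label{lem:emb}
The entries of $\wh E$ preserve $H^0$, and $\wh E(u-\eta/2)$ makes $H^0$ a
boundary for $V'$. On $V'\otimes H^0$ one has
\begin{align}
q^{-1}C(u)B(v)&=\gamma_-(u-\bar v)\wt A(u)\wt A(v)
-\gamma_+(u-\bar v)\wt E(u)\wt E(v)\nonumber\\
&\quad+\gamma_+(u-v)\wt A(v)\wt E(u)-\gamma_-(u-v)\wt A(u)\wt E(v),\label{CB0}\\
\wt E(\bar v)\wt E(v)&=\wt A(\bar v)\wt A(v).\label{unit}
\end{align}
\end{lemma}
\prf On $H^0$, the blocks $(4,3)$ and $(3,3)$ of (\ref{RE}) reduce to
$C(v)E(u)=0$ and $A(v)E(u)=\alpha(v)E(u)$. So $H^0$ is preserved. Relation
(\ref{CB0}) is (\ref{CB}) with $E=\wh E+\psi\alpha$, simplified by
(\ref{id0})--(\ref{id3}). Its left side has no pole at $u=\bar v$, which gives
(\ref{unit}). Using (\ref{CB}), the block $(4,4)$ of (\ref{blocks}) becomes
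\[
\wh E(u)R'(u+v+\eta)\wh E(v)+\psi(v)\alpha(v)\wh E(u)R'(u-v)
+\psi(u)\alpha(u)R'(v-u)\wh E(v)+\Theta ,
\]
where $\Theta$, given in the appendix, is symmetric in $u,v$ and commutes with
$R'$. By (\ref{YBE}), the last three terms contribute equally to both sides of
(\ref{RE}). What remains is the reflection equation for
$\wh E(u-\eta/2)$.\finprf

Let $K'$ be the lower right block of $K^+$. From (\ref{def:t}),
\[
A^+=\fa(2u)K^+_{11}+\gamma_-(2u)\tr K',\qquad
E^+=\gamma_+(2u)K^+_{11}+\tr_0K'_0R'_{01}(2u).
\]
It follows that $\wh E^+(u)=\tr_0K'_0(u)R'_{01}(2u+\eta)$ and
\begin{equation}\label{tdec}
t(u)=\frac{A^+(u)A^-(u)}{\fa(2u)}+\tr_{V'}K'(u)\wh E^-(u)
+\sum_{j>1}\big(d^+_{1j}(u)d^-_{j1}(u)+d^+_{j1}(u)d^-_{1j}(u)\big).
\end{equation}
On the vacuum sectors, the second term is thus the transfer matrix of
$(\wh E^+,\wh E^-)$.

If $s_1=-1$, all indices are odd, and $-R$ is the $R$-matrix of $gl(N)$ with
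parameter $-\eta$. So the reduction can always be iterated. Let $V_k$ be spanned
by $e_k,\dots,e_N$, let $D^{(1)}=D$, and let $D^{(k+1)}$ be the operator $\wh E$
of $D^{(k)}$. A formula of the first step becomes a formula of \emph{step $k$}
through
\begin{equation}\label{step}
V\to V_k,\qquad R\to s_kR,\qquad \eta\to h_k,\qquad u\to u+\theta_{k-1}/2 .
\end{equation}
The shift applies to all spectral parameters in $R$ and in the functions of
section \ref{sec:not}. In particular $\bar u=-u-\theta_k$ at step $k$. The factor
$s_k$ multiplies the transfer matrix by $s_k$. We therefore write proofs for the
first step and $s_1=1$.

\section{Highest weight representations\label{sec:hw}}

\subsection{Weights}
\begin{definition}
A vector $\Omega\neq0$ of a left or right boundary is a highest weight vector
if $d_{ij}(u)\Omega=0$ for $i>j$ and $d_{ii}(u)\Omega\in\CC\Omega$ for all $i$.
\end{definition}
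Such a vector is also a highest weight vector for each $D^{(k)}$. We denote by
$H^{(k)}$ the space it generates under the entries of $D^{(k)}$, and by
$\Lambda_k(u)$ the eigenvalue on $\Omega$ of the $(k,k)$ entry of $D^{(k)}(u)$.
For a couple of boundaries we put
\begin{equation}\label{rk}
\wt\Lambda^\pm_k(u)=\frac{\sh(2u+\theta_{k-1})}{\sh(2u+\theta_k)}\,\Lambda_k^\pm(u),
\qquad
r_k(u)=\frac{\wt\Lambda^+_k(u)\,\wt\Lambda^-_k(u)}
{\Lambda^+_{k+1}(u)\,\Lambda^-_{k+1}(u)} .
\end{equation}
By (\ref{unit}) and its mirror image, $r_k(u)\,r_k(-u-\theta_k)=1$.

Let $W$ be the evaluation module of a highest weight module of $gl(m|n)$ or
$\cU_q(gl(m|n))$. Let $w$ be its highest weight vector, $\lambda_k(u)$ its
weights, and $T(u):W\otimes V\to V\otimes W$ its monodromy matrix. Then
$W\otimes H$ is a right boundary, with $D^\new(u)=T(u)D(u)T(-u)^{-1}$. The next
lemma restates results of \cite[sections 3.3 and 4]{BR}.

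\begin{lemma}\label{lem:site}
$(i)$ The vector $w\otimes\Omega$ is a highest weight vector. The ratio
$\Lambda_k/\Lambda_{k+1}$ is multiplied by $\ell_k(u)/\ell_k(-u-\theta_k)$, where
$\ell_k=\lambda_k/\lambda_{k+1}$.

$(ii)$ For a vector site, $e_1\otimes H^0$ lies in the vacuum sector. On it
$\wh E$ is unchanged, and $\alpha(u)$ is multiplied by
$\rho_z(u)=\fa(u-z)\fa(u+z)=1/\rho_z(\bar u)$.
\end{lemma}
\prf Let $W^0$ be the subspace where the first coordinate of the weight is
maximal. For $x\in W^0$ one has $T(u)\,x\otimes e_1=\lambda_1(u)\,e_1\otimes x$.
So $\alpha$ is multiplied by $\lambda_1(u)/\lambda_1(-u)$ on $W^0\otimes H^0$.
Write the RTT relation on $V\otimes W\otimes V$ as
\[
T_{12}(u)R_{23}(u-v)T_{12}(v)^{-1}=T_{23}(v)^{-1}R_{12}(u-v)T_{23}(u).
\]
With $*$ standing for $V'$, its diagonal block on $V'\otimes W^0\otimes e_1$ is
\[
\fa(u-v)\,T_{*1}(u)\,(T^{-1})_{1*}(v)+\gamma_-(u-v)\,T_{**}(u)\,(T^{-1})_{**}(v)
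=\gamma_-(u-v)\,\lambda_1(u)/\lambda_1(v).
\]
For $v=-u$ this gives $\wh E^\new(u)=T_{**}(u)\wh E(u)(T^{-1})_{**}(-u)$. For
$u-v=-\eta$ it gives
$(T^{-1})_{**}(-u)=T_{**}(\bar u)^{-1}\lambda_1(\bar u)/\lambda_1(-u)$. Part
$(i)$ follows by induction on $k$. In $(ii)$, one computes directly
$A^\new=\rho_z\alpha$ and $E^\new=E+\gamma_-(u-z)\gamma_-(u+z)\alpha$, and one
uses (\ref{id2}).\finprf

We identify $e_1\otimes H^0$ with $H^0$. When several vector sites are attached,
$\rho$ denotes the product of their factors $\rho_z$.

\subsection{Independence of the creation operators}
We call $x_1,\dots,x_r$ \emph{regular} for $H$ if $D$ is regular and
$\alpha\neq0$ at all $x_i$ and $\bar x_i$, and if
\begin{equation}\label{reg}
\sh(x_i-x_j+\epsilon\eta)\neq0\ \ (i\neq j),\qquad
\sh(x_i-\bar x_j+\epsilon\eta)\neq0\ \ (\mbox{all }i,j),\qquad\epsilon=0,\pm1 .
\end{equation}
For $P=\{i_1<\dots<i_p\}$, the product $B(x_P)=B(x_{i_1})\cdots B(x_{i_p})$ maps
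$V'^{\otimes p}\otimes H$ to $H$.

On $V(z)\otimes H$, a direct calculation and (\ref{id1}) give
\begin{equation}\label{Bnew}
B^\new(u)=\begin{cases}
\fa(u+z)\big(e_1\otimes B(u)-U(z,u)\big)&\mbox{if the site is in the state }e_1,\\
B(u)R'(u-z)&\mbox{if the site is in }V'.
\end{cases}
\end{equation}
In the terms $U$ and $BR'$, the copy of $V'$ that remains is the new state of
the site. This has two consequences for vectors $Y$ with components in $H^0$.
\begin{itemize}
\item[(a)] The $e_1$-component of $B^\new(x_P)Y$ is
$\prod_{i\in P}\fa(x_i+z)\,B(x_P)Y$.
\item[(b)] The residue of $B^\new(x_P)B^\new(u)Y$ at $u=z$ lies in
$V'\otimes H$. It equals $\sh\eta\,\alpha(z)\,(1\otimes B(x_P))\,{\cal R}Y$,
where ${\cal R}$ is a product of the matrices $R'(x_i-z)$, $i\in P$.
\end{itemize}

\begin{lemma}\label{lem:ind}
Let $x_1,\dots,x_r$ be regular and let $\cU\subset H^0$ be finite dimensional.
One can attach vector sites so that the $x_i$ stay regular, $\rho(x_i)$ takes
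any prescribed non-zero values, and the map $(Y_P)\mapsto\sum_PB(x_P)Y_P$ is
injective on $\bigoplus_PV'^{\otimes|P|}\otimes\cU$.
\end{lemma}
\prf Suppose that injectivity holds for $x_2,\dots,x_r$, and attach $V(z)$. In
the terms containing $x_1$, move $B^\new(x_1)$ to the right by (\ref{BB}) and
multiply by $\sh(x_1-z)$. By (a), (b) and (\ref{reg}), the resulting map is block
triangular and injective at $z=x_1$. It is therefore injective for generic $z$.
By induction, $r$ generic sites give injectivity.

By (a), further sites preserve injectivity as long as the $x_i$ stay regular.
Their total factor is $\cP(\sh^2(u+\eta))/\cP(\sh^2u)$, where $\cP$ is an
arbitrary non-zero polynomial. The $2r$ numbers $\sh^2x_i$, $\sh^2(x_i+\eta)$ are
distinct by (\ref{reg}). So we can prescribe non-zero values of $\cP$ at
them.\finprf

Consider a product of entries of $D$ at regular points, applied to $H^0$.
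Relations (\ref{BB})--(\ref{CB}) reduce it to a \emph{normal form}
$\sum_PB(x_P)Y_P$. Each $x_i$ with $i\notin P$ is \emph{absorbed}: it occurs in
exactly one factor $\alpha(x_i)$ or $\wh E(x_i)$ in each term of $Y_P$. The other
factors are numerical matrices. Hence $Y_P$ does not change if one attaches
vector sites with $\rho=1$ at the absorbed points. By lemma \ref{lem:ind},
$Y_P$ therefore does not depend on the way in which the reduction is done.

\section{Nested Bethe ansatz\label{sec:nba}}

\subsection{Preliminaries}
Let $v_1,\dots,v_M$ be regular for both $H^+$ and $H^-$. The reduced chain is
\[
{\cal F}=H^{+0}\otimes V'(v_1)\otimes\dots\otimes V'(v_M)\otimes H^{-0},
\]
where the $V'(v_j)$ are vector sites of the second step. Let $t'(u)$ be its
transfer matrix, normalized as in (\ref{tdec}), and put
\begin{equation}\label{t0}
t_0(u)=\frac{\alpha^+(u)\alpha^-(u)}{\fa(2u)}\prod_{j=1}^M\ff(u,v_j)+t'(u).
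\end{equation}
The matrices $S(v_i-v_j)$ exchange adjacent sites. We write $\cS_{I,J}$ for the
product that brings the sites into the order $(v_I,v_J)$, and similarly
$\cS_{I,j,J}$. These products are well defined by (\ref{YBE}), and they
intertwine the transfer matrices.

The operator $B^-(v_J)$ contracts the sites $v_J$ with $H^-$. Its mirror image
$B^+(\bar v_I)$ contracts the sites $v_I$ with $H^+$, starting with the nearest
one. By (\ref{BB}), the order inside $I$ and $J$ does not matter in
$B^+(\bar v_I)B^-(v_J)\cS_{I,J}$.

When $\wt A^\pm$ and $\wt E^\pm$ are moved through these products with wanted
terms only, they become $\wt A^+_I$, $\wt E^+_I$ and $\wt A^-_J$, $\wt E^-_J$.
Here
\[
\wt A^\pm_P(u)=\wt A^\pm(u)\prod_{i\in P}\ff(u,v_i),
\]
and $\wt E^\pm_P$ is $\wt E^\pm$ with the sites $V'(v_i)$, $i\in P$, attached.
Since $\ff(u,v)\ff(\bar u,v)=\chi(u-v)\chi(u-\bar v)$, these operators still obey
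(\ref{unit}).

\begin{lemma}\label{lem:cop}
For the right boundary $V(z)\otimes H$ one has, on $V'^{\otimes M}\otimes H^0$,
\begin{multline*}
\frac{B^\new(v_1)\cdots B^\new(v_M)}{\prod_i\fa(v_i+z)}
=e_1\otimes B(v_1)\cdots B(v_M)\\
-\sum_{j=1}^M\big(1\otimes B(v_J)\big)
\Big(\gamma_+(z-v_j)\wt A_J(v_j)-\gamma_+(z-\bar v_j)\wt E_J(v_j)\Big)\cS_{j,J},
\end{multline*}
where $J$ is the complement of $j$.
\end{lemma}
\prf By (\ref{Bnew}), the site leaves the state $e_1$ at most once. In the normal
form of the $V'$-component, exactly one $v_j$ is absorbed. For $v_1$ to be
absorbed, the site must be excited by $B^\new(v_1)$, which acts last, and
$U(z,v_1)$ must cross the other operators with wanted terms only. This gives the
term $j=1$. For another $j$, first move $B^\new(v_j)$ to the left by (\ref{BB}).
The coefficients do not depend on this reordering, by lemma \ref{lem:ind}
applied to $H$ with $\rho(v_i)=1$.\finprf

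The formula for $H^+\otimes V(z)$ is the mirror image, with $z\to-z$ and
$v_j\to\bar v_j$.

\subsection{First step of the construction}
We define $\BB:{\cal F}\to H^+\otimes H^-$ by a sum over the partitions
$\{1,\dots,M\}=I\sqcup J$:
\begin{gather}
\BB=\sum_{I,J}c_{I,J}\;B^+(\bar v_I)\,B^-(v_J)\,\cS_{I,J},\label{defB}\\
c_{I,J}=(-q)^{|I|}\prod_{i\in I}\wt A^-(v_i)\prod_{j\in J}\wt A^+(\bar v_j)
\prod_{i\in I,\,j\in J}\!\fa(v_j-v_i)
\prod_{\substack{i<i'\\ i,i'\in I}}\!\fa(\bar v_i+\bar v_{i'})
\prod_{\substack{j<j'\\ j,j'\in J}}\!\fa(v_j+v_{j'}).\nonumber
\end{gather}
Here $\wt A^\pm(u)$ stands for the scalar $\alpha^\pm(u)/\fa(2u)$. Since
$\fa(u)\fa(-u-\eta)=1$, for every partition $I\sqcup\{j\}\sqcup J$ one has
\begin{equation}\label{crec}
c_{I\cup j,J}\,\wt A^+_I(\bar v_j)=-q\,c_{I,J\cup j}\,\wt A^-_J(v_j).
\end{equation}
We say that $\Psi\in{\cal F}$ obeys the \emph{Yang equations} if, for all such
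partitions,
\begin{equation}\label{Yang}
\wt E^+_I(v_j)\,\wt E^-_J(v_j)\,\cS_{I,j,J}\Psi
=\wt A^+_I(v_j)\,\wt A^-_J(v_j)\,\cS_{I,j,J}\Psi .
\end{equation}
It is enough to check them for $I=\emptyset$. Indeed, by lemma \ref{lem:t}, for
generic $v$ the operator $\cS_{I,j,J}^{-1}\wt E^+_I(v_j)\wt E^-_J(v_j)\cS_{I,j,J}$
is the residue of $t'(u)/\sh\eta$ at $v_j$. By continuity, it depends only on $j$
for all regular $v$. So does the scalar on the right of (\ref{Yang}).

Now let $z$ be such that $\rho_z(v_j)\neq0,\infty$ for all $j$. Denote by
$\Phi_R(z)$ and $\Phi_L(z)$ the vectors $\BB\Psi$ of the couples
$(H^+,V(z)\otimes H^-)$ and $(H^+\otimes V(z),H^-)$. The Yang equations of these
couples are (\ref{Yang}) with an extra factor $\rho_z(v_j)$ on the right. They
are the same for $z$ and $-z$.

\begin{lemma}\label{lem:move}
If $\Psi$ obeys the Yang equations of $(H^+,V(z)\otimes H^-)$, then
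\begin{equation}\label{RL}
\Phi_R(z)=\kappa(z)\,\Phi_L(z),\qquad
\kappa(z)=\prod_{j}\fa(v_j+z)\,\rho_z(v_j).
\end{equation}
If moreover $D^\pm$ are regular at $z$, then
\begin{equation}\label{scat}
D^+(z)D^-(z)\Phi_R(z)=g(z)\Phi_R(z),\qquad
D^-(z)D^+(z)\Phi_L(-z)=g(z)\Phi_L(-z),
\end{equation}
with $g(z)=\alpha^+(z)\alpha^-(z)\prod_j\ff(z,v_j)$.
\end{lemma}
\prf Attaching the site on the right multiplies $c_{I,J}$ by
$\prod_I\rho_z(v_i)$. Attaching it on the left divides $c_{I,J}$ by
$\prod_J\rho_z(v_j)$. Expand both sides of (\ref{RL}) by lemma \ref{lem:cop} and
its mirror image, and use $\fa(\bar v-z)\fa(v+z)=1$. On both sides, a root $v$
carried by $B^+$ brings the factor $\rho_z(v)$, and a root $v$ carried by $B^-$
brings the factor $\fa(v+z)$. So the $e_1$-components agree.

The $V'$-components are sums over the partitions $I\sqcup\{j\}\sqcup J$, where
$v=v_j$ is absorbed. We remove the common factors just found. The operators that
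stand between $B^+(\bar v_I)B^-(v_J)$ and $\cS_{I,j,J}\Psi$ are then
\begin{align*}
\mbox{in }\Phi_R:&\quad
-c_{I,J\cup j}\,\fa(v+z)\big(\gamma_+(z-v)\wt A^-_J(v)-\gamma_+(z-\bar v)\wt E^-_J(v)\big),\\
\mbox{in }\kappa\Phi_L:&\quad
-c_{I\cup j,J}\,\rho_z(v)\big(\gamma_-(-z-\bar v)\wt A^+_I(\bar v)
-\gamma_-(-z-v)\wt E^+_I(\bar v)\big).
\end{align*}
By (\ref{id0}), $q\,\fa(v-z)\gamma_-(-z-\bar v)=-\gamma_+(z-v)$ and
$\fa(v+z)\gamma_+(z-\bar v)=q\gamma_+(z+v)$. With (\ref{crec}), the scalar terms
coincide, and the difference of the two lines is
\[
\frac{q\,c_{I,J\cup j}\,\gamma_+(z+v)}{\wt A^+_I(\bar v)}
\Big(\wt A^+_I(\bar v)\wt E^-_J(v)-\rho_z(v)\wt A^-_J(v)\wt E^+_I(\bar v)\Big).
\]
Multiply the Yang equation by $\wt E^+_I(\bar v)/\wt A^+_I(v)$ and use
(\ref{unit}). One finds that this operator annihilates $\cS_{I,j,J}\Psi$, which
proves (\ref{RL}).

By (\ref{RE}), $D^-(z)$ is a morphism from $V(z)\otimes H^-$ to
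$V(-z)\otimes H^-$. It acts as $\alpha^-(z)$ on $e_1\otimes H^{-0}$. Hence
$D^-(z)\Phi_R(z)=\alpha^-(z)\Phi_R(-z)$. In the same way,
$D^+(z)\Phi_L(-z)=\alpha^+(z)\Phi_L(z)$. Now (\ref{scat}) follows from (\ref{RL})
and $\kappa(-z)/\kappa(z)=\prod_j\ff(z,v_j)$.\finprf

\begin{theorem}\label{th:step}
If $\Psi$ obeys (\ref{Yang}), then $t(u)\,\BB\Psi=\BB\,t_0(u)\Psi$.
\end{theorem}
\prf For $M=0$ this is (\ref{tdec}). Let $M>0$. Apply (\ref{tdec}) to $\BB\Psi$
and reduce to normal form in $H^+$ and in $H^-$. The last sum in (\ref{tdec})
always leaves a factor $B^+(u)$ or $B^-(u)$. So $u$ is absorbed on both sides
only in the first two terms of (\ref{tdec}), and only when all exchanges are
wanted. By lemma \ref{lem:t}, these contributions add up to $\BB\,t_0(u)\Psi$.
Hence
\begin{equation}\label{Delta}
t(u)\BB\Psi-\BB\,t_0(u)\Psi=\sum_{P,P'}B^+(P)\,B^-(P')\,Y_{P,P'}(u),
\end{equation}
where $P\subset\{u,\bar v_1,\dots,\bar v_M\}$ and $P'\subset\{u,v_1,\dots,v_M\}$
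are the sets of arguments, and $u\in P\cup P'$. If $u\in P'$, the vector
$Y_{P,P'}(u)$ does not involve $\alpha^-(u)$.

Fix a generic $z$, so that $z,v_1,\dots,v_M$ is regular. We enlarge the chain
using lemma \ref{lem:ind}, with spaces $\cU$ that contain the components of all
the terms of the $Y_{P,P'}(z)$.
\begin{itemize}
\item To $H^+$ we attach sites that give injectivity for
$z,\bar v_1,\dots,\bar v_M$, with $\rho=1$ at these points.
\item To $H^-$ we attach sites that give injectivity for $z,v_1,\dots,v_M$, with
$\rho(v_j)=1/\rho_z(v_j)$.
\item We then attach $V(z)$ to the right boundary.
\end{itemize}
The values of $\alpha^\pm$ at $v_j$ and $\bar v_j$ are the original ones. So
$\Psi$ still obeys the Yang equations, and $Y_{P,P'}(z)$ is unchanged when
$u\in P'$.

Take the residue of (\ref{Delta}) at $u=z$ in the enlarged chain. The residue of
$t_0(u)$ is $\sh\eta\,g(z)$. By lemma \ref{lem:t} and (\ref{scat}), the left side
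has residue zero. On the right side, the terms with $u\notin P'$ have a pole only
through $\alpha^-(u)$, and those with $u\in P'$ only through $B^-(u)$.

Project first on the state $e_1$ of the site $V(z)$. By (b), the terms with
$u\in P'$ disappear. By (a) and injectivity, the residue of $Y_{P,P'}$ then
vanishes for $u\notin P'$. Only the terms with $u\in P'$ are left, and (b) with
injectivity gives $Y_{P,P'}(z)=0$ for them.

The mirror argument attaches $V(-z)$ to the left boundary and uses the second
relation (\ref{scat}). It gives $Y_{P,P'}(z)=0$ for $u\in P$. So, in the original
chain, (\ref{Delta}) vanishes at generic $u$.\finprf

\subsection{Bethe vectors, eigenvalues and equations}
Let $\Omega^\pm\in H^\pm$ be highest weight vectors. Take roots $v_{kj}$ of level
$k$, with $1\leq k<N$ and $1\leq j\leq M_k$, and put
\[
\bar v_{kj}=-v_{kj}-\theta_k,\qquad
Q_k(u)=\prod_{j=1}^{M_k}\sh(u-v_{kj})\sh(u-\bar v_{kj}),\qquad Q_0=Q_N=1 .
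\]
The roots are \emph{admissible} if, for every $k$:
\begin{itemize}
\item the $v_{kj}$ and $\bar v_{kj}$ obey (\ref{reg});
\item at these points $D^{\pm(k)}$ is regular on $H^{\pm(k)}$, and
$\Lambda^\pm_k$ and $Q_{k-1}$ do not vanish.
\end{itemize}
The chain of step $k$ is, with $M_0=0$,
\[
{\cal F}_k=H^{+(k)}\otimes V_k(v_{k-1,1})\otimes\dots\otimes
V_k(v_{k-1,M_{k-1}})\otimes H^{-(k)},
\]
its sites being attached on the right. By lemma \ref{lem:site}, the vectors with
all sites in the state $e_k$ give the vacuum sectors $H^{\pm(k+1)}$, with
\[
\alpha^+(u)=\Lambda_k^+(u),\qquad
\alpha^-(u)=\Lambda^-_k(u)\,Q_{k-1}(u+h_k)/Q_{k-1}(u).
\]
Let $\BB^{(k)}:{\cal F}_{k+1}\to{\cal F}_k$ be the operator (\ref{defB}) of this
chain, taken at the roots $v_{kj}$ with the rule (\ref{step}). The Bethe vector is
\begin{equation}\label{Phi}
\Phi=\BB^{(1)}\BB^{(2)}\cdots\BB^{(N-1)}\,
\big(\Omega^+\otimes e_N^{\otimes M_{N-1}}\otimes\Omega^-\big).
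\end{equation}
The Bethe equations are $\cE_{kj}=1$, where, with $v=v_{kj}$,
\begin{equation}\label{BE}
\cE_{kj}=r_k(v)\,\frac{Q_{k-1}(v+h_k)}{Q_{k-1}(v)}\,
\frac{Q_{k+1}(v)}{Q_{k+1}(v-h_{k+1})}
\prod_{i\neq j}\frac{\sh(v-v_{ki}-h_k)\,\sh(v-\bar v_{ki}-h_k)}
{\sh(v-v_{ki}+h_{k+1})\,\sh(v-\bar v_{ki}+h_{k+1})} .
\end{equation}

\begin{theorem}\label{th:main}
Let $H^+$ and $H^-$ be any left and right boundaries with highest weight vectors.
For every admissible solution of the Bethe equations, $t(u)\Phi=\Lambda(u)\Phi$
with
\begin{equation}\label{eig}
\Lambda(u)=\sum_{k=1}^Ns_k\,\frac{\sh(2u+\theta_{k-1})}{\sh(2u+\theta_k)}\,
\Lambda^+_k(u)\Lambda^-_k(u)\,
\frac{Q_{k-1}(u+h_k)\,Q_k(u-h_k)}{Q_{k-1}(u)\,Q_k(u)} .
\end{equation}
\end{theorem}
\prf Let $\Psi_{k+1}\in{\cal F}_{k+1}$ be the vector on which $\BB^{(k)}$ acts in
(\ref{Phi}). We show by descending induction on $k$ that it obeys the Yang
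equations of step $k$. Take $I=\emptyset$ and $v=v_{kj}$. We claim that
$\wt E^+(v)\wt E^-_J(v)=\wh E^+(v)\wh E^-_J(v)$ acts on $\cS_{j,J}\Psi_{k+1}$ by
the scalar
\[
\Lambda^+_{k+1}(v)\Lambda^-_{k+1}(v)\,\frac{Q_{k+1}(v-h_{k+1})}{Q_{k+1}(v)}
\prod_{i\neq j}\frac{\sh(v-v_{ki}+h_{k+1})\,\sh(v-\bar v_{ki}+h_{k+1})}
{\sh(v-v_{ki})\,\sh(v-\bar v_{ki})} .
\]
For $k=N-1$ this is immediate, because $V_N$ has dimension one. Let $k<N-1$. The
map $\cS_{j,J}$ is a morphism of right boundaries of step $k+1$, and it is scalar
when all sites are in the state $e_{k+1}$. So $\cS_{j,J}\Psi_{k+1}$ is a multiple
of $\BB^{(k+1)}\Psi_{k+2}$ for the reordered chain, whose first site is
$V_{k+1}(v)$. By induction, lemma \ref{lem:move} applies at step $k+1$ with
$z=v$, and (\ref{scat}) proves the claim.

The equation $\cE_{kj}=1$ says that this scalar equals
$\wt A^+(v)\wt A^-_J(v)$. This completes the induction. Theorem \ref{th:step} now
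applies at each step, and (\ref{t0}) produces the terms of (\ref{eig}) one after
the other.\finprf

\section{Bethe vectors\label{sec:bv}}

\subsection{Trace formula and examples}
Put $p(u)=e^u\sh u$. Let $K(u;a,\xi)$ be the diagonal matrix whose first $a$
entries are $p(u-\xi)$ and whose other entries are $p(-u-\xi)$. Up to scalars, the
diagonal boundary matrices of \cite{BR} are
\[
K^-(u)=K(u;a_-,\xi_-),\qquad
K^+(u)=\diag(\mu_i)\,K(-u-\tfrac12\theta_N;a_+,\xi),\qquad
\mu_i=s_ie^{-\theta_{i-1}-\theta_i}.
\]
Since $(q-q^{-1})\mu_i=e^{-2\theta_{i-1}}-e^{-2\theta_i}$, the sums in
(\ref{def:t}) telescope. Up to the scalar $e^{-2\theta_N}p(2u+\theta_N)/p(2u)$,
they give
\[
D^+(u)=K(-u;a_+,\xi_+),\qquad \xi_+=\xi+\theta_{a_+}-\tfrac12\theta_N .
\]
This is the mirror image of a matrix $K^-$, so it is a left boundary with
$H^+=\CC$. For $K(u;a,\xi)$ with $a\geq1$, the entries of $\fa(2u)\wt E(u)$ are
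$p(u-\xi)$ and $p(\bar u-\xi)$. So the form of $K$ is kept at each step. With
lemma \ref{lem:site}, a chain whose sites have total weights $\lambda_k(u)$ has
\begin{equation}\label{tau}
r_k(u)=\frac{\tau_k(u)\,\ell_k(u)}{\ell_k(-u-\theta_k)},\qquad
\tau_k(u)=\Big(\frac{p(u-\xi_-)}{p(-u-\theta_k-\xi_-)}\Big)^{\delta_{k,a_-}}
\Big(\frac{p(-u-\xi_+)}{p(u+\theta_k-\xi_+)}\Big)^{\delta_{k,a_+}}.
\end{equation}
Here $B^+=0$ at every step, so only $I=\emptyset$ contributes to (\ref{defB}). Up
to a non-zero factor, $\Phi$ is then independent of $K^+$. It is the vector
defined by the recursion of \cite[section 7.1]{BR}, with Bethe parameters
$v_{kj}+\theta_k/2$. Theorem 7.1 of \cite{BR} rewrites that recursion as a
supertrace. Theorem \ref{th:main} therefore gives:

\begin{corollary}\label{cor:BR}
For all $0\leq a_\pm\leq N$, the Bethe vector of \cite{BR} at an admissible
solution of the Bethe equations (\ref{BE}), (\ref{tau}) satisfies
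$t(u)\Phi=\Lambda(u)\Phi$.
\end{corollary}

If $D^+(u)$ is an upper triangular numerical matrix, then $B^+$ is a row of
numbers. In this case (\ref{Phi}) mixes different numbers of excitations, as in
\cite{BCR,PL} for $N=2$. For the projected matrices of \cite{FS,N}, the first
basis vector of each boundary space is a highest weight vector. So theorem
\ref{th:main} also provides the NBA asked for in \cite[section 3.5]{N}. In all
cases, a single root $v$ of level $1$ gives
\[
\Phi=\wt\Lambda^+_1(\bar v)\;\Omega^+\otimes d^-_{12}(v)\Omega^-
-e^{h_1}\wt\Lambda^-_1(v)\;d^+_{12}(\bar v)\Omega^+\otimes\Omega^- .
\]

\subsection{Norm of Bethe vectors}
Equation (\ref{RE}) is invariant under transposition. A \emph{dual} of
$(H,\Omega)$ is a boundary $H^\vee$ with a highest weight vector $\Omega^\vee$,
paired bilinearly with $H$, such that $D^\vee$ is the transpose of $D$ and
$\langle\Omega^\vee,\Omega\rangle=1$. It has the same weights $\Lambda_k$. Chains
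with diagonal or projected matrices have duals. The dual of $V(z)\otimes H$ is
$V(-z)\otimes H^\vee$.

Suppose that $H^+$ and $H^-$ have duals. The transfer matrix of the dual couple
is the transpose of $t(u)$. Let $\Phi^\vee$ be its Bethe vector at the roots
$\bar v_{kj}$. This reflection of the roots fixes each $Q_k$ and inverts each
$\cE_{kj}$. So $\Phi^\vee$ also obeys theorem \ref{th:main}, with the same
$\Lambda(u)$. Let $G$ be the matrix $(\partial\log\cE_{kj}/\partial v_{li})$.

\begin{theorem}\label{th:norm}
For every admissible solution of the Bethe equations,
\[
\langle\Phi^\vee,\Phi\rangle=\det G\;\prod_{k=1}^{N-1}\Big(\prod_{j=1}^{M_k}
e^{h_k}\sh h_k\;\wt\Lambda_k^+(v_{kj})\wt\Lambda_k^+(\bar v_{kj})
\wt\Lambda_k^-(v_{kj})\wt\Lambda_k^-(\bar v_{kj})
\prod_{i<j}\chi(v_{ki}-v_{kj})\Big).
\]
In particular $\Phi\neq0$ when $\det G\neq0$.
\end{theorem}
Following Korepin \cite{K}, we vary the diagonal of $G$. We attach vector sites
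to $H^-$ such that $\rho(v_j)=1$ at the roots $v_1,\dots,v_M$ of level $1$. The
numbers $y_j=\rho'(v_j)=\rho'(\bar v_j)$ can be chosen freely, by Hermite
interpolation for the polynomial $\cP$ of lemma \ref{lem:ind}.

\begin{lemma}\label{lem:sp}
Fix vectors $Y,Y^\vee$ with components in the vacuum sectors of a right boundary
and of its dual. Then $\langle B^\vee(\bar v_{J'})Y^\vee,B(v_J)Y\rangle$ depends on
the sites only through the $y_j$ with $j\in J\cap J'$, and is affine in each of
them. For $J=J'=\{1,\dots,M\}$, the coefficient of $y_1\cdots y_M$ is
\[
\langle Y^\vee,Y\rangle\prod_jq\sh\eta\;\wt A(v_j)\wt A(\bar v_j)
\prod_{i<j}\chi(v_i-v_j)\chi(v_i-\bar v_j).
\]
\end{lemma}
\prf Replace $\bar v_j$ by $w_j=\bar v_j+\varepsilon_j$ and transpose each
$B^\vee(w_j)$ into $C(w_j)$. By the normal form, the pairing is affine in each
$\rho(w_j)$. Its coefficients do not depend on the sites. Near $\varepsilon=0$
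they have poles only on the hyperplanes $\varepsilon_j=0$ with $j\in J\cap J'$.

Write $\rho(w_j)=1+\varepsilon_jy_j(\varepsilon_j)$, so that $y_j(0)=y_j$, and
expand in monomials in the $y_j(\varepsilon_j)$. The pairing is holomorphic at
$\varepsilon=0$ for every choice of sites. Choose sites realizing each
$y\in\{0,1\}^{J'}$. This gives a linear system for the coefficients of the
monomials, and the system is invertible at $\varepsilon=0$. So these coefficients
are holomorphic. Those that involve $y_j$ with $j\notin J$ vanish on
$\varepsilon_j=0$. This proves the first statement.

The coefficient of $y_1\cdots y_M$ is the coefficient of
$\prod_j\rho(w_j)/\varepsilon_j$ in the Laurent expansion of the pairing. Reduce
$C(w_1)B(v_1)\cdots B(v_M)Y$ first. A term in which some $v_j$ with $j>1$ is
absorbed cannot acquire a pole in $\varepsilon_j$ later, so it does not
contribute. In the remaining term, $w_1$ and $v_1$ are absorbed and cross
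$B(v_2)\cdots B(v_M)$ with wanted terms only. This term is given by (\ref{CB0}),
with $\wt A_P,\wt E_P$ for $P=\{2,\dots,M\}$. Its coefficient of
$\rho(w_1)/\varepsilon_1$ is $q\sh\eta\,\wt A_P(\bar v_1)\wt A_P(v_1)$. We conclude
by induction on $M$.\finprf

\noindent\underline{Proof of theorem \ref{th:norm}:}\
Let $G_k$ be the part of $G$ formed by the levels $\geq k$. Assume first that
$\det G_k\neq0$ for all $k\geq2$. We perform one step of an induction on $N$, and
may suppose $M=M_1>0$.

Attach sites as above. They add $\diag(y_j)$ to the first block of $G$, giving a
matrix $G(y)$. The polynomial $\delta(y)=\det G(y)/\det G_2$ is affine in each
$y_j$, with leading monomial $y_1\cdots y_M$. By (\ref{defB}) and lemma
\ref{lem:sp}, the pairing $\nu(y)=\langle\Phi^\vee,\Phi\rangle$ is also affine in
each $y_j$. Its coefficient of $y_1\cdots y_M$ comes from $I=\emptyset$ in both
vectors. Since $\fa(v_i+v_j)\fa(\bar v_i+\bar v_j)=1/\chi(v_i-\bar v_j)$, this
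coefficient is
\begin{equation}\label{top}
\langle\Psi_2^\vee,\Psi_2\rangle\prod_jq\sh\eta\;
\wt A^+(v_j)\wt A^+(\bar v_j)\wt A^-(v_j)\wt A^-(\bar v_j)\prod_{i<j}\chi(v_i-v_j).
\end{equation}

We show that $\delta(y)=0$ implies $\nu(y)=0$. Let $\partial$ be the derivative in
the roots along a non-zero vector of $\ker G(y)$. This vector moves some $v_j$,
because $G_2$ is invertible. We may replace $\cP$ by $\cP+c\,\cP_1$, where $\cP_1$
has degree $4M$ and double zeros at the $2M$ interpolation points. This does not
change $y$. For generic $c$, the sites $z_l$ then have distinct $\sh^2z_l$ and
$\sh2z_l\neq0$, and there are at least $4M$ of them. By the Cauchy determinant,
the matrix $(\partial\log\rho(v_j)/\partial z_l)$ has rank $M$.

So the Bethe equations define a smooth manifold in the space of roots and sites,
and $\partial$ is tangent to it. On this manifold $(t(u)-\Lambda(u))\Phi=0$.
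Applying $\partial$ and pairing with $\Phi^\vee$ gives
$\partial\Lambda(u)\,\nu(y)=0$. By (\ref{t0}), $\partial\Lambda(u)$ is the sum of
\[
\rho(u)\,\frac{\alpha^+(u)\alpha^-(u)}{\fa(2u)}\;\partial\prod_j\ff(u,v_j)
\]
and of a term independent of $c$. The last factor is not zero, since it has a
double pole at each $v_j$ that moves. The function $\rho(u)$ does depend on $c$.
Hence $\partial\Lambda\neq0$ for generic $c$, and $\nu(y)=0$.

Being affine in each variable, $\delta$ has no multiple factor, so it divides
$\nu$. Comparing degrees, $\nu/\delta$ is the constant (\ref{top}). Set $y=0$ and
iterate. At step $k$, the factors $Q_{k-1}$ cancel in $\wt A^-(v)\wt A^-(\bar v)$.
This gives the stated formula.

It remains to remove the assumption on the $G_k$. For each $k$, attach to $H^-$
a number $2M_k$ of evaluation Verma modules. Each has its own parameters $z$ and
$\beta$, and weights $\lambda_l(u)=\sh(u-z+\beta)/\sh(u-z)$ for $l\leq k$ and
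$\lambda_l(u)=1$ for $l>k$. The points $z$ are generic and the $\beta$ are small.
The inverse monodromy matrices have finitely many poles per period, because
$W\otimes V$ is finitely generated. So the roots stay admissible, and both sides
of the formula are holomorphic in $\beta$. At $\beta=0$ the Verma modules map onto
the trivial module, so both sides take their original values.

By lemma \ref{lem:site}, such a module changes only $r_k$, and at $\beta=0$
\[
\partial_\beta\log r_k(u)=\frac{\sh'(u-z)}{\sh(u-z)}
-\frac{\sh'(-u-\theta_k-z)}{\sh(-u-\theta_k-z)} .
\]
The values and the $u$-derivatives of this expression at the $v_{kj}$ are
linearly independent functions of $z$, as their poles show. Hence the numbers
$r_k(v_{kj})$, $r_k'(v_{kj})$ are local coordinates for $\beta$. We can therefore
keep the Bethe equations and add an arbitrary small diagonal matrix to $G$. For a
generic choice all $G_k$ are invertible. The formula follows by continuity.\finprf

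\subsection{Completeness}
Consider $L$ vector sites $V(z_i)$ with the diagonal boundaries of section
\ref{sec:bv}.1. Cutting $\{1,\dots,N\}$ after $a_-$ and after $a_+$ gives at most
three blocks. Let ${\cal L}$ be the corresponding block diagonal subalgebra of
$\cU(gl(m|n))$ or $\cU_q(gl(m|n))$. It commutes with $t(u)$, because it commutes
with $R$ and with the matrices $K$, and $\diag(\mu_i)$ defines the quantum
supertrace.

For the Yangian and for generic $q$, the tensor powers of the vector
representation are completely reducible. Their irreducible summands are labelled
by the standard tableaux of hook shape \cite{BeRe,BKK}. So the summands of
$V^{\otimes L}$ under ${\cal L}$ have the following \emph{labels}: an assignment of
the sites to the blocks and, for each block, such a tableau on the sites assigned
to it. Below, generic means outside a proper algebraic subset, the variables being
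exponentiated in the trigonometric case.

\begin{theorem}\label{th:comp}
For generic $(\eta,z_1,\dots,z_L,\xi_\pm)$, one can associate to each label an
admissible solution of the Bethe equations with $\det G\neq0$, in such a way that
the eigenvalues $\Lambda(u)$ are pairwise distinct. The Bethe vectors generate
irreducible ${\cal L}$-modules, and $V^{\otimes L}$ is their direct sum.
\end{theorem}
\prf Put $x=v+\theta_k/2$ for a root $v$ of level $k$, regard the $z_i$ as roots
of level $0$, and let $F(x,x')=\sh^2x-\sh^2x'$. The equations of level $k$ read
\begin{equation}\label{BEx}
\tau_k\prod_{x'\in{\rm level}\,k-1}\frac{F(x+\frac{h_k}2,x')}{F(x-\frac{h_k}2,x')}
\prod_{x'\in{\rm level}\,k+1}\frac{F(x+\frac{h_{k+1}}2,x')}{F(x-\frac{h_{k+1}}2,x')}
\prod_{\substack{x'\in{\rm level}\,k\\x'\neq x}}\frac{F(x-h_k,x')}{F(x+h_{k+1},x')}=1 .
\end{equation}
We solve them for small $\eta$. Fix an assignment, and consider a block
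$\{b+1,\dots,b'\}$. Each site $i$ of this block receives a string of roots
$x_l=z_i+\eta y_l$ of levels $1\leq l\leq b$. The block also receives free roots of
levels $b<l<b'$, which stay apart as $\eta\to0$.

\emph{Strings.} Put $\omega_l=(y_l-y_{l-1}+s_l/2)/(y_l-y_{l-1}-s_l/2)$, with
$y_0=0$ and $\omega_{b+1}=1$. At $\eta=0$ the equations of a string are
$\tau_l(z_i)\,\omega_l=\omega_{l+1}$. For generic $\xi_\pm$ they give
$\omega_l\neq0,1,\infty$, hence a non-degenerate solution for the $y_l$.

\emph{Free roots.} Put $X=\sh^2x$ and $Z_i=\sh^2z_i$. Divide the logarithm of
(\ref{BEx}) by $\eta\sh2x$ and let $\eta\to0$. A string of a later block meets the
levels $l-1$, $l$, $l+1$, and its three contributions cancel. One is left with the
Gaudin equations
\[
\sum_{{\rm level}\,l-1}\frac{s_l}{X-X'}+\sum_{{\rm level}\,l+1}\frac{s_{l+1}}{X-X'}
-\sum_{{\rm level}\,l,\ X'\neq X}\frac{s_l+s_{l+1}}{X-X'}=0 ,
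\]
where level $b$ consists of the $Z_i$ of the block and level $b'$ is empty.

Following \cite{MV,MVY}, we solve them by adding the sites one at a time. Let
$\pi$ be the highest weight of the current shape, and let the next box raise
$\pi_k$ by one. Send the new point $Z$ to infinity, and add roots $Zt_l$ for
$b<l<k$, with $t_b=1$. In the limit the old equations are unchanged. The new ones
form a triangular linear system in the unknowns $t_l/(t_l-t_{l-1})$, whose
solution is
\[
\frac{t_l}{t_{l-1}}=\frac{n_l}{n_l+s_l},\qquad
n_l=s_l\pi_l-s_k\pi_k+\sum_{l<i<k}s_i .
\]
One has $s_ln_l>0$ because the new shape is again a hook \cite[section 2]{MVY}.
So the $t_l$ are distinct and non-zero, and each tableau gives a non-degenerate
solution.

Let $\Sigma_i=\sum_{{\rm level}\,b+1}1/(Z_i-X)$. For the new site, $Z\Sigma$ tends
to the number of old roots of level $b+1$, plus $s_{b+1}(c_{b+1}-c_k)$. Here
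$c_k=s_k\pi_k-\sum_{b<i<k}s_i$ is the content of the added box, which determines
this box. So the numbers $\Sigma_i$ separate the tableaux. We may translate the
points of each block independently. In this way we ensure that points of
different blocks are distinct and that $\sh2x\neq0$ at all points.

\emph{Small $\eta$.} At $\eta=0$ the Jacobian of the rescaled system is block
diagonal and invertible. The implicit function theorem gives, for small
$\eta\neq0$, admissible solutions with $\det G\neq0$.

By lemmas \ref{lem:t} and \ref{lem:move}, the residue of $\Lambda(u)$ at $z_i$
determines $\Pi_i=Q_1(z_i)/Q_1(z_i-h_1)$. Multiply $\Pi_i$ by the $b$ equations
(\ref{BEx}) of the string of site $i$. The factors $\omega_l$ cancel, and so do
the first order contributions of the free roots of earlier blocks. Hence
\[
\Pi_i=(\tau_1\cdots\tau_b)(z_i)\big|_{\eta=0}\,
\Big(1+\eta\big(C_i+s_{b+1}\sh(2z_i)\,\Sigma_i\big)+O(\eta^2)\Big),
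\]
where $C_i$ depends only on the assignment. The leading terms determine the
assignment, and the next ones determine the tableaux. So the eigenvalues are
distinct.

The existence of such solutions is a constructible condition on the parameters.
It holds on a non-empty open set, hence generically. By theorem \ref{th:norm} the
Bethe vectors are non-zero. They lie in distinct eigenspaces of $t(u)$, which are
${\cal L}$-modules. There are as many of these as irreducible summands in
$V^{\otimes L}$. So each eigenspace is irreducible, and together they fill
$V^{\otimes L}$.\finprf

\section{Conclusion}
The NBA applies to every couple of highest weight boundaries. No further
restriction on $K^+(u)$ is needed, provided the creation operators of both ends are
used. For diagonal $K^+(u)$ those of the left end vanish, which explains why the
vectors of \cite{BR} do not depend on it.

Some questions are not settled here. We do not treat boundaries without a common
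pseudo-vacuum, such as generic non-diagonal matrices, nor solutions that are not
admissible. Completeness is proved only for generic chains of vector
representations with diagonal boundaries. Lemma \ref{lem:move} suggests that
(\ref{defB}) could also serve as an integrand for the boundary quantum
Knizhnik--Zamolodchikov equations with operator valued boundaries.

\appendix
\section{Identities between functions}
All scalar identities used in the paper follow from
\begin{equation}\label{id0}
\begin{gathered}
\gamma_+(u)=-\gamma_-(-u),\qquad \fa(u)=q+\gamma_-(u)=q^{-1}+\gamma_+(u),\qquad
\fa(u)\fa(-u-\eta)=1,\\
\gamma_\pm(u)=q^{\mp1}\fa(u)\gamma_\pm(u+\eta),\qquad
\gamma_-(u)\gamma_-(v)=\gamma_-(u+v)\big(\gamma_+(u)+\gamma_-(v)\big).
\end{gathered}
\end{equation}
Put $w=u+v$, $y=u-v$ and $x=w+\eta$, so that $\psi(u)=q\gamma_-(x+y)$. Then
\begin{align}
\gamma_+(y)-\gamma_+(w)\psi(v)&=\gamma_+(y)\,\fa(w)/\fa(2v),\label{id1}\\
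\psi(u)+\gamma_-(y)\gamma_-(w)&=\psi(u)\,\fa(y)\,\fa(w),\label{id2}\\
\gamma_-(w)-\gamma_-(y)\psi(v)&=\gamma_-(w)\,\fa(-y)/\fa(2v).\label{id3}
\end{align}
The blocks $(1,3)$ and $(3,4)$ of (\ref{RE}) are
\begin{align*}
\fa(w)A(v)B(u)&=\fa(y)B(u)A(v)-\gamma_-(y)B(v)A(u)-\gamma_+(w)B(v)E(u),\\
E(u)B(v)&=\big(\gamma_-(w)A(v)B(u)+B(v)R'(w)E(u)\big)R'(y)\\
&\quad-\gamma_-(y)\big(\gamma_-(w)A(u)B(v)+B(u)R'(w)E(v)\big).
\end{align*}
The first, with $u$ and $v$ exchanged, gives (\ref{AB}) by (\ref{id1}). Use it to
eliminate the products $AB$ from $\wh E(u)B(v)$, and apply (\ref{id2}). The
coefficients of $B(v)\wh E(u)$, $B(v)A(u)$, $B(u)\wh E(v)$ and $B(u)A(v)$ then
take the form (\ref{EB}), because of the four identities
\begin{gather*}
R'(w)-\gamma_-(w)\gamma_+(w)/\fa(w)=R'(x),\\
\psi(u)R'(x)R'(y)-q\gamma_-(x)\gamma_-(y)R'(y)-\psi(u)\chi(y)=0,\\
\psi(u)\fa(y)\gamma_+(w)-\gamma_-(y)R'(w)=-\gamma_-(y)R'(x+y),\\
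q\gamma_-(x)\fa(y)R'(y)-\gamma_-(y)\psi(v)R'(w)
-\frac{\psi(u)\fa(y)\fa(w)\gamma_+(y)}{\fa(2v)}
=\frac{q\gamma_-(x)}{\fa(2v)}\,R'(x+y).
\end{gather*}
Each is checked by comparing the coefficients of $1$ and $\sigma$. Finally, the
term $\Theta$ in lemma \ref{lem:emb} is
\[
\Theta=\alpha(u)\alpha(v)\Big(\psi(u)\psi(v)R'(x)
+q\gamma_-(x)\big(\gamma_-(w)+\gamma_+(y)\psi(u)-\gamma_-(y)\psi(v)\big)\Big).
\]

\end{document}
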